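# Urod Embedding for Deformed W-Algebras of Type A via Lattice Vertex Operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a $q$-analogue of the Urod embedding for $\mathfrak{sl}_N$, $N\ge 2$. The tensor product of any positive energy module over the deformed W-algebra $W_{q_1,q_2}$ with a level one lattice module carries commuting actions of $W_{q_1,q_2/q_1}$ and $W_{q_1/q_2,q_2}$. The generating currents are given explicitly, and the decomposition is found for generic Fock modules.

## 1 Introduction

This paper constructs a blow-up operation for the deformed W-algebra $W_{x,y}=W_{x,y}(\mathfrak{sl}_N)$ of [SKAO], [FF], [AKOS]. The parameters $x=q_1$, $y=q_2$ are the weights of a torus acting on $\mathbb C^2$. Blowing up the origin produces two fixed points, with weights $(x,y/x)$ and $(x/y,y)$.

Let $V$ be the lattice space underlying a level one integrable module of $\widehat{\mathfrak{sl}}_N$. Our main result, Theorem 1, gives commuting actions of $W_{x,y/x}$ and $W_{x/y,y}$ on $M\otimes V$ for every $W_{x,y}$-module $M$. The new generating currents have the form
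$$\sum_{k=0}^N T_k(z)\otimes Z_k(z),$$
where $T_k$ are the currents of $W_{x,y}$ and $Z_k$ are explicit finite sums of vertex operators on $V$. Theorem 2 decomposes $M\otimes V$ when $M$ is a generic Fock module. Both theorems extend to all parameters for which none of $x,y,xy,x/y$ is a root of unity (Proposition 4.2).

The undeformed statement is known as the Urod embedding. Bershtein, Feigin and Litvinov [BFL] found it for the Virasoro algebra, as the structure behind the blow-up equations of [NY1]. Arakawa, Creutzig and Feigin [ACF] proved it for all simply laced types and used it to define translation functors. Both proofs rely on Drinfeld–Sokolov reduction and the coset construction for ordinary vertex algebras.

The blow-up equations also hold in K-theory [NY2], where deformed W-algebras take the place of ordinary ones [AY], [N]. As far as we know, no deformed Urod embedding was available, even for $N=2$. The nearest results are of a different kind. Commuting subalgebras of quantum toroidal $\mathfrak{gl}_n$ are constructed in [FJMM]. On the geometric side, [JLZ] constructs an action of affine $\mathfrak{gl}_N$ for sheaves on a blown-up surface, and [St] relates perverse coherent sheaves on the blow-up to quantum toroidal $\mathfrak{gl}_{1|1}$.

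**Further development.** Types D and E are not treated here. Theorem 1 applies to degenerate modules, but we do not decompose them. We expect the decompositions to match those of [BFL] and [ACF].

**Our methods.** We start from two currents with $2N-1$ terms, modelled on a bidiagonal matrix, and conjugate them in two ways. The first conjugation removes the off-diagonal terms and so identifies the algebras that the currents generate. It comes from diagonalizing a triangular operator, a device also used in [ACF, Section 2]. The second is an operator version of the gauge transformation to companion form from [FRS]. Screening operators show that its result depends on the free fields of $M$ only through the $T_k$.

Deformed Virasoro currents were written as pairings of a matrix with level one vertex operators in [JS] and, for scalar diagonal and antidiagonal matrices, in [BG]. Other changes of free field realization are studied in [BBF].

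**Plan of the paper.** Section 2 sets up the bosonization and defines modules over $W_{x,y}$. Section 3 contains the two conjugations. The main theorems are stated and proved in Section 4.

## 2 Bosonization and lattice vertex operators

**Parameters.** Fix $N\geq2$ and $x,y\in\mathbb C^\times$ together with their logarithms. Put
$$s=xy,\qquad p=y/x,\qquad \kappa=(1-x)(1-y),\qquad \langle t\rangle=t^{-1/2}-t^{1/2}.$$
A *monomial* is an expression $\theta=x^iy^j$ with $i,j\in\mathbb Z$. Until Proposition 4.2 we assume that distinct pairs $(i,j)$ give distinct numbers.

Regarding $x,y$ as variables, let $K$ be $\mathbb Q[x^{\pm1},y^{\pm1}]$ with all $1-\theta$, $\theta\ne1$, inverted. For $f\in K$ and $n\ne0$ write $f_n=f(x^n,y^n)\in\mathbb C$. Let
$$\mathcal R=K[c]/(1+c+\dots+c^{N-1}).$$
All elements $1-\theta c$ are invertible in $\mathcal R$. A bar denotes the involution that inverts $x,y,c$. Define a $K$-linear map $\tau\colon\mathcal R\to K$ by $\tau(c^d)=1-1/N$ if $N\mid d$, and $\tau(c^d)=-1/N$ otherwise.

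The elements $\epsilon_a=c^{a-1}$, $1\le a\le N$, span the weight lattice $P$ of $\mathfrak{sl}_N$, with scalar product $(\mu|\mu')=\tau(\bar\mu\mu')$. The elements $\alpha_a=\epsilon_a-\epsilon_{a+1}$ span the root lattice $Q$.

**Heisenberg algebra.** On the free module $\mathcal R\lambda\oplus\mathcal R\chi$ consider the form
$$(f\lambda+h\chi,\;f'\lambda+h'\chi)=\tau(\bar ff'g-\bar hh'\gamma),$$
$$g=g(x,y)=-\kappa\,\frac{1-c}{1-sc},\qquad \gamma=\frac{(1-c)(1-sc)}{(1-xc)(1-yc)}.$$
Since $\bar g=g$ and $\bar\gamma=\gamma$, we have $(v',v)=\overline{(v,v')}$. The Heisenberg generators $v[n]$, $n\neq0$, are additive in $v$ and satisfy
$$(fv)[n]=f_{-n}\,v[n]\quad(f\in K),\qquad [v[n],v'[m]]=n\,\delta_{n+m,0}\,(v,v')_n .$$
Put $\Gamma^\pm_v(z)=\exp\sum_{n>0}v[\pm n]z^{\mp n}/n$. Let $\mathcal F_\lambda$ and $\mathcal F_\chi$ be the Fock spaces of the two summands, with $\deg v[-n]=n$.

For $u=(u_1,\dots,u_N)$ with $u_1\cdots u_N=1$, let $F_u$ be a copy of $\mathcal F_\lambda$. We view $u$ as a character of $P$ by $u^{\epsilon_a}=u_a$. Let $\omega$ be zero or a fundamental weight, and set
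$$V=\mathcal F_\chi\otimes\mathbb C[\omega+Q],\qquad \deg|\mu\rangle=\tfrac12(\mu|\mu)-\tfrac12(\omega|\omega)\in\mathbb Z_{\ge0}.$$

**Vertex operators.** Choose a bimultiplicative sign $\varepsilon$ on $Q\times Q$ with $\varepsilon(\beta,\beta)=(-1)^{(\beta|\beta)/2}$. Let $v=f\lambda+h\chi$ be regular at $x=y=1$. Expand in $\log x,\log y$:
$$f=\rho+\cdots,\qquad h=\beta+\xi+\cdots,$$
where $\rho,\beta$ are the constant terms and $\xi$ is the linear term. If $\rho\in P$ and $\beta\in Q$, define a vertex operator on $F_u\otimes V$ by
$$\{v\}(z)=u^\rho\,\Gamma_v^-(z)\Gamma_v^+(z)\,E,\qquad E|\mu\rangle=\varepsilon(\beta,\mu-\omega)\,e^{(\xi+\beta\log z\,|\,\mu+\beta/2)}\,|\mu+\beta\rangle .$$
Its coefficient of $z^n$ has degree $n$, and $\{\theta v\}(z)=\{v\}(\theta z)$. We often omit $z$, and we write $\{v\}_0$ for the constant term. If $\beta\neq0$, then $\{v\}_0$ is nilpotent on each graded component, so its exponential is defined. Let $\delta(t)=\sum_{n\in\mathbb Z}t^n$.

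**Lemma 2.1.** *Suppose that $(v,v')=\sum_\theta m_\theta\theta$ is a Laurent polynomial with integer coefficients. Then $[\{v\}(w),\{v'\}(z)]$ is a finite sum of terms supported at $w=\theta z$, taken over those $\theta$ with $m_\theta>0$. If $m_\theta=1$, the corresponding term is*
$$\varepsilon(\beta,\beta')\prod_{\theta'\ne\theta}\langle\theta'/\theta\rangle^{-m_{\theta'}}\cdot\delta(\theta z/w)\,\{\theta v+v'\}(z).$$
*In particular, the two operators commute if no $m_\theta$ is positive.*

*Proof.* Up to terms of second order in $\log x,\log y$ we have $g=0$ and $\gamma=1$. Hence
$$\sum m_\theta=-(\beta|\beta'),\qquad \sum m_\theta\log\theta=(\xi|\beta')-(\beta|\xi').$$
Define the normally ordered product by moving $\Gamma^+$ to the right and by adding, in $E$, the weights $\beta$ and the vectors $\xi+\beta\log z$. Reordering the oscillators in $\{v\}(w)\{v'\}(z)$ gives $\prod(1-\theta z/w)^{-m_\theta}$. By the two identities above, the factors $E$ give $\varepsilon(\beta,\beta')\prod(\theta z/w)^{m_\theta/2}$. So the total contraction is
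$$\varepsilon(\beta,\beta')\prod_\theta\langle\theta z/w\rangle^{-m_\theta}.$$
The opposite order gives the same function, because $\varepsilon(\beta,\beta')\varepsilon(\beta',\beta)=(-1)^{(\beta|\beta')}$. The commutator is the difference of its two expansions. ∎

**Deformed W-algebra.** Put $\Lambda_a=(sc)^{a-1}\lambda$ for $1\le a\le N$. Expanding $(1-sc)^{-1}=(1-s^N)^{-1}\sum_{j=0}^{N-1}(sc)^j$, we get
$$(\Lambda_a,\Lambda_b)=\tau\big((sc)^{b-a}g\big)=\kappa_{ab}-\kappa\frac{1-s^{N-1}}{1-s^N},\qquad
\kappa_{ab}=\begin{cases}\kappa,&a<b,\\0,&a=b,\\ \bar\kappa=\kappa/s,&a>b.\end{cases}\tag{2.1}$$
For $A=\{b_1<\dots<b_k\}$ put $\Lambda_A=\sum_l s^{1-l}\Lambda_{b_l}$. The currents of $W_{x,y}$ on $F_u$ are
$$T_k(z)=\sum_{n}T_{k,n}z^{-n}=\sum_{|A|=k}\{\Lambda_A\}(z),\qquad T_0=T_N=1.$$
This is the bosonization of [FF], [AKOS], with $x=q$ and $y=t^{-1}$. As in those papers, the algebra is the one generated by these modes. We use its positive energy modules.

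**Definition 2.2.** A *$W_{x,y}$-module* is a $\mathbb Z_{\ge0}$-graded space $M$ with operators $T_{k,n}$ of degree $-n$, $0<k<N$, satisfying the following condition for every $d$. Each noncommutative polynomial in the $T_{k,n}$ that kills $(F_u)_{\le d}$ for all $u$ also kills $M_{\le d}$.

All graded subquotients of sums and products of Fock modules are examples. These include all irreducible highest weight modules.

We need one of the quadratic relations of [FF], [AKOS]. For $0<k<N$ there are scalar power series $f_k,\tilde f_k$ such that
$$f_k(z/w)T_1(w)T_k(z)-\tilde f_k(w/z)T_k(z)T_1(w)=\frac{\kappa}{s-1}\Big(\delta(sz/w)T_{k+1}(sz)-\delta(s^{-k}z/w)T_{k+1}(z)\Big).\tag{2.2}$$
Take the coefficient of $w^{-m}z^{m-n}$ with $(k+1)m\ne n$. This expresses $T_{k+1,n}$ as a series in the modes of $T_1$ and $T_k$, and the series is finite on vectors of bounded degree.

## 3 Vertex operator relations

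The superscript $\vee$ denotes the interchange of $x$ and $y$. It preserves all definitions of Section 2.

### 3.1 Pairings

Put
$$\eta=\frac{(1-xc)(1-yc)}{1-sc},\qquad \nu=\frac{y(1-x)(1-xc)}{1-sc},\qquad \lambda^{(1)}=\lambda+\nu\chi,\qquad\lambda^{(2)}=\lambda+\nu^\vee\chi .$$

**Lemma 3.1.** *The vectors $\lambda^{(1)},\lambda^{(2)}$ form an $\mathcal R$-basis, and $\mathcal R\lambda^{(1)}$ is orthogonal to $\mathcal R\lambda^{(2)}$. On these two summands the form is that of $\mathcal R\lambda$, with $g(x,y)$ replaced by $g(x,y/x)$ and $g(x/y,y)$ respectively.*

*Proof.* We have $\nu-\nu^\vee=y-x$, $\bar\nu=-\nu/s$ and $\nu\nu^\vee\gamma=-sg$. The first identity shows that the vectors form a basis. The three together give
$$g-\bar\nu\nu^\vee\gamma=0,\qquad g-\bar\nu\nu\gamma=(y-x)\nu\gamma/s=g(x,y/x).$$
The statement for $\lambda^{(2)}$ follows by applying $\vee$. ∎

For $1\le a<N$ and $1\le b\le N$ define
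$$e_a=s(sc)^{a-1}\eta\chi,\qquad G_{ab}=\Lambda_b-e_a,\qquad C_a=y(yc)^{a-1}(1-xc)\chi,$$
$$D_{ab}=x^{1-a}\Lambda_b+(yc)^{a-1}\nu\chi .$$
In $D_{ab}$ we also allow $a=N$. The lattice weights $\beta$ of $G_{ab},C_a,D_{ab}$ are $-\alpha_a,\alpha_a,0$. Note that $G_{ab}^\vee=G_{ab}$ and $D_{aa}=(yc)^{a-1}\lambda^{(1)}$. The identities $\nu+s\eta=y(1-xc)$ and $c\nu+\eta=1-xc$ give
$$C_a=D_{ab}-x^{1-a}G_{ab}=D_{a+1,b}-x^{-a}G_{ab}.\tag{3.1}$$

**Lemma 3.2.** *With $d=a'-a$, the pairings are*
$$\begin{aligned}
(G_{ab},G_{a'b'})&=\kappa_{bb'}-\kappa_{aa'}-2\delta_{d,0}+s\,\delta_{d,1}+s^{-1}\delta_{d,-1},\\
(G_{ab},C_{a'})&=x^{-a}\big((1+x)\delta_{d,0}-y\,\delta_{d,1}-p^{-1}\delta_{d,-1}\big),\\
(G_{ab},D_{a'b'})&=x^{1-a'}\big(\kappa_{bb'}-\kappa_{aa'}+(x^{-1}-1)(\delta_{d,0}-s\,\delta_{d,1})\big).
\end{aligned}$$

*Proof.* Since $\bar\eta\gamma=-(1-c)/c$, for any $h\in\mathcal R$ we have
$$(e_a,e_{a'})=\tau\Big((sc)^d\,\frac{(1-c)\eta}{c}\Big),\qquad \big(e_a,(yc)^{a'-1}h\chi\big)=x^{1-a'}\,\tau\Big((sc)^d\,\frac{(1-c)h}{sc}\Big).$$
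Take $h=y(1-xc)$ and $h=\nu$. Then use (2.1) and
$$\frac{(1-c)\eta}{c}=c^{-1}-2+c-g,\qquad \frac{(1-c)\nu}{sc}=g+(x^{-1}-1)(c^{-1}-1).\qquad∎$$

### 3.2 Diagonalization of the triangular currents

On $F_u\otimes V$ consider the current
$$t(z)=\sum_{a=1}^N\{D_{aa}\}(z)+Z_0(z),\qquad Z_0(z)=\langle x\rangle\sum_{a=1}^{N-1}\{C_a\}(z),$$
and its counterpart $t^\vee(z)$. We call $u$ *generic* if $u^\beta$ is not a monomial for any nonzero $\beta\in Q$.

**Proposition 3.3.** *For generic $u$ there is an invertible operator $U_0$ of degree zero such that*
$$U_0^{-1}\,t\,U_0=\sum_a\{D_{aa}\},\qquad U_0^{-1}\,t^\vee\,U_0=\sum_a\{D^\vee_{aa}\}.$$

*Proof.* Put $J=e^{\{-G_{N-1,N-1}\}_0}\cdots e^{\{-G_{11}\}_0}$ and $\partial_a=\operatorname{ad}\{-G_{aa}\}_0$. Define
$$\tilde C_a=D_{a+1,a+1}-x^{-a}yG_{aa},\qquad E_a=C_{a+1}-x^{-a}yG_{aa}=\tilde C_a-x^{-a}G_{a+1,a+1}.$$
The two expressions for $E_a$ agree by (3.1). Terms containing $E_0$, $E_{N-1}$, $\tilde C_0$ or $C_N$ are to be omitted below. Lemmas 2.1 and 3.2 give the following table.

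| $v$ | $x^a\,(-G_{aa},v)$ | $\partial_a\{v\}$ |
|---|---|---|
| $D_{aa}$ | $x-1$ | $-\langle x\rangle\{C_a\}$ |
| $D_{a+1,a+1}$ | $y-s$ | $\langle x\rangle\{\tilde C_a\}$ |
| $C_{a+1}$ | $y$ | $\varepsilon(\alpha_a,\alpha_{a+1})\{E_a\}$ |
| $\tilde C_{a-1}$ | $x$ | $-\varepsilon(\alpha_{a-1},\alpha_a)\{E_{a-1}\}$ |
| $C_a,\ \tilde C_a,\ E_a,\ E_{a-1}$ | $-1-x,\ -y-s,\ -y,\ -x$ | $0$ |

The pairing vanishes for the other $D_{bb}$, for $C_b$ with $b>a+1$, and for $\tilde C_b$ with $b<a-1$. Hence $e^{\partial_a}t_{a-1}=t_a$, where $t_0=t$ and
$$t_a=\sum_b\{D_{bb}\}+\langle x\rangle\Big(\sum_{b\le a}\{\tilde C_b\}+\sum_{b>a}\{C_b\}+\varepsilon(\alpha_a,\alpha_{a+1})\{E_a\}\Big).$$
So conjugation by $J$ replaces each $C_a$ in $t$ by $\tilde C_a$.

Let $d_i$ be the degree in the oscillators of $\mathcal R\lambda^{(i)}$. Define $\nabla=p^{d_2}\,u^{-\mu}\,y^{(\mu|\mu)/2}$ on the subspace of lattice weight $\mu$. It commutes with every $\{D_{aa}\}$. From the definitions,
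$$C_a=\frac{y(yc)^{a-1}(1-xc)}{y-x}\big(\lambda^{(1)}-\lambda^{(2)}\big),\qquad \tilde C_a-C_a=-p(yc)^{a-1}(1-xc)\lambda^{(2)}.$$
Thus $\tilde C_a$ is obtained from $C_a$ by $\lambda^{(2)}\mapsto p\lambda^{(2)}$, which is the effect of conjugation by $p^{d_2}$ on the oscillators. The difference $\tilde C_a-C_a$ has $\rho=-\alpha_a$, $\beta=0$ and $\xi=\alpha_a\log y$. It therefore contributes the factor $u^{-\alpha_a}y^{(\alpha_a|\mu+\alpha_a/2)}$, which is the effect of the other two factors of $\nabla$. We conclude that
$$J\,t\,J^{-1}=\nabla\,t\,\nabla^{-1},\qquad J\,t^\vee J^{-1}=\nabla^\vee\,t^\vee(\nabla^\vee)^{-1}.\tag{3.2}$$
The second identity follows from the first since $J^\vee=J$. Moreover $\nabla^\vee=\nabla p^{-L}$, where $L=d_1+d_2+(\mu|\mu)/2$ is the total degree up to a constant.

The operator $\nabla^{-1}J$ has degree zero and equals $\nabla^{-1}$ plus terms that raise $\mu$. For generic $u$ the spectra of $\nabla$ at different weights $\mu$ are disjoint. Each graded component is finite-dimensional, so we can solve
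$$\nabla^{-1}J\,U_0=U_0\,\nabla^{-1},\qquad U_0=1+(\text{terms raising }\mu),$$
by induction on the height of the weight shift.

By (3.2), the current $U_0^{-1}tU_0$ commutes with $\nabla$. Hence it preserves $\mu$ and equals the weight zero part of $t$. Since $U_0$ commutes with $L$, the same argument applies to $t^\vee$ and $\nabla^\vee$. ∎

### 3.3 Gauge transformation

Put $\mathsf G_{ab}=\{G_{ab}\}_0$ and
$$B_b=e^{\mathsf G_{1b}}e^{\mathsf G_{2b}}\cdots e^{\mathsf G_{b-1,b}},\qquad U=B_N\cdots B_3B_2 .$$
Note that $U^\vee=U$.

**Lemma 3.4.** *Conjugation by $B_b$ sends $\{D_{bb}\}+Z_0$ to $\{D_{1b}\}+Z_0$. It fixes $\{D_{jj}\}$ for $j>b$.*

*Proof.* Let $a<b$, $\partial=\operatorname{ad}\mathsf G_{ab}$ and $H=C_a+x^{-a}(1+x)G_{ab}$. The pairings of $G_{ab}$ with $C_a,D_{ab},D_{a+1,b},H$ are $x^{-a}$ times $1+x$, $1-x$, $x-1$, $-1-x$ respectively. By Lemma 2.1 and (3.1),
$$\langle x\rangle\,\partial\{C_a\}=\{D_{ab}\}-\{D_{a+1,b}\},\qquad \partial\{D_{ab}\}=-\partial\{D_{a+1,b}\}=\langle x\rangle\{H\},\qquad\partial\{H\}=0 .$$
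Also $\partial$ kills $\{C_{a'}\}$ for $a'\ne a$ and $\{D_{jj}\}$ for $j>b$. Hence $e^\partial(\{D_{a+1,b}\}+Z_0)=\{D_{ab}\}+Z_0$. Apply this for $a=b-1,\dots,1$. ∎

**The fields $Z_k$.** For $1\le k\le N$ let $\mathrm{Cat}_k$ be the set of sequences $\mathbf a=(a_1,\dots,a_{k-1})$ with $1\le a_l\le a_{l-1}+1$, where $a_0=0$. These sets are counted by the Catalan numbers. Put
$$\zeta_{\mathbf a}=\nu\chi-\sum_{l=1}^{k-1}s^{-l}e_{a_l}.$$
For $A=\{b_1<\dots<b_k\}$ we have $\Lambda_A+\zeta_{\mathbf a}=D_{1b_1}+\sum_l s^{-l}G_{a_l,b_{l+1}}$. So for $j>b_k$, Lemma 3.2 gives
$$(G_{aj},\Lambda_A+\zeta_{\mathbf a})=\delta_{a,1}(s^{-1}-y^{-1})+\sum_{l=1}^{k-1}s^{-l}\psi(a-a_l)=:\sum_\theta m_\theta\theta,\tag{3.3}$$
where
$$\psi(d)=\begin{cases}0,&d\ge2,\\ s^{-1},&d=1,\\ s^{-1}-x^{-1}-y^{-1}-1,&d=0,\\ s^{-1}-x^{-1}-y^{-1}+x+y,&d=-1,\\ s^{-1}-x^{-1}-y^{-1}+x+y-s,&d\le-2.\end{cases}$$
The expression (3.3) does not depend on $A$ or $j$. It vanishes for $a>k$, because $a_l\le l$. The coefficient of $s^{-k}$ in it is $1$ if $a\le a_{k-1}+1$, and $0$ otherwise.

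Using the exponents $m_\theta$ of (3.3), define $r_\varnothing=1$ and
$$r_{(\mathbf a,a)}=r_{\mathbf a}\;\varepsilon(\alpha_a,\alpha_{a_1}+\dots+\alpha_{a_{k-1}})\prod_{\theta\ne s^{-k}}\langle s^k\theta\rangle^{-m_\theta},\qquad Z_k(z)=\sum_{\mathbf a\in\mathrm{Cat}_k}r_{\mathbf a}\{\zeta_{\mathbf a}\}(z).\tag{3.4}$$
The fields $Z_k$ act on $V$ alone. For example,
$$Z_1=\{\nu\chi\},\qquad Z_2=\langle x\rangle\{\zeta_{(1)}\},\qquad Z_3=\varepsilon(\alpha_2,\alpha_1)\langle x\rangle\{\zeta_{(1,2)}\}-\langle x\rangle^2\langle y\rangle\langle x^2y\rangle\{\zeta_{(1,1)}\}.$$

**Screening operators.** Fix $i<j$ and put $S=(\Lambda_j-\Lambda_i)/(1-y)$. By (2.1),
$$(S,\Lambda_b)=0\ \ (b<i),\qquad (S,\Lambda_i)=1-x^{-1},\qquad(S,\Lambda_j)=y-s.\tag{3.5}$$
Let $S(w)=\Gamma_S^-(w)\Gamma_S^+(w)$, and let $\mathsf S_n$ be the constant term of $w^nS(w)$.

Choose $u$ with $u_i=xy^nu_j$. Let $\tilde u$ be obtained from $u$ by replacing $u_i,u_j$ with $u_i/x,\ xu_j$. We regard $\mathsf S_n$ as a map $F_u\otimes V\to F_{\tilde u}\otimes V$, extended by zero to an operator on the direct sum of these two spaces.

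**Lemma 3.5.** *(a) Let $v$ be the sum of an element of $\mathcal R\chi$ and an integer combination of monomial multiples of $\Lambda_b$, $b<i$. For any monomial $\theta$, the operator $\mathsf S_n$ commutes with*
$$\{v\},\qquad\{v+\theta\Lambda_i\}+\{v+\theta\Lambda_j\},\qquad\{v+\theta\Lambda_i+\theta s^{-1}\Lambda_j\}.$$
*(b) For $1\le k<N$, the operator $\mathsf S_n$ commutes with*
$$\Omega=\big(e^{\mathsf G_{1j}}\cdots e^{\mathsf G_{kj}}\big)\big(e^{\mathsf G_{1i}}\cdots e^{\mathsf G_{k-1,i}}\big)\,e^{-\mathsf G_{kj}} .$$

*Proof.* (a) In the first and third cases the pairing with $S$ is zero, and the factor $u^\rho$ is the same for $u$ and $\tilde u$.

In the second case $v$ plays no role, and we may take $\theta=1$. The contractions of $S(w)$ with $\{\Lambda_i\}(z)$ and $\{\Lambda_j\}(z)$, including the zero modes, are
$$u_i\,\frac{1-z/xw}{1-z/w},\qquad u_j\,\frac{1-sz/w}{1-yz/w}.$$
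By the choice of $\tilde u$, they are the same in both orders. We have $S+\Lambda_i=yS+\Lambda_j$, so the residues at $w=z$ and $w=yz$ are multiples of one field. Their coefficients $u_i(1-x^{-1})z^n$ and $u_j(1-x)y^nz^n$ add up to zero.

(b) By (a), $[\mathsf G_{ai},\mathsf S_n]=-[\mathsf G_{aj},\mathsf S_n]$. The contraction of $\{G_{ab}\}$ with itself has a double zero. For $b=i,j$, its contraction with $S(w)$ has a single simple pole. So the pole is cancelled in the second commutator, and $(\operatorname{ad}\mathsf G_{ab})^2\mathsf S_n=0$. It follows that $e^{\mathsf G_{aj}}e^{\mathsf G_{ai}}$ commutes with $\mathsf S_n$.

Next, $(G_{a+1,j},G_{ai})=s^{-1}$, so
$$Y_a:=[\mathsf G_{a+1,j},\mathsf G_{ai}]=\pm\{G_{ai}+s^{-1}G_{a+1,j}\}_0 .$$
This operator commutes with $\mathsf S_n$ by (a). It also commutes with $\mathsf G_{ai}$ and $\mathsf G_{a+1,j}$, the relevant pairings being $-1$ and $-s^{-1}$. Therefore
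$$e^{\mathsf G_{a+1,j}}e^{\mathsf G_{ai}}=e^{\mathsf G_{ai}}e^{Y_a}e^{\mathsf G_{a+1,j}}.$$
Finally, $\mathsf G_{a'j}$ commutes with $\mathsf G_{ai}$ for $a'\ge a+2$. Reordering the factors, we obtain
$$\Omega=\prod_{a=1}^{k-1}\big(e^{\mathsf G_{aj}}e^{\mathsf G_{ai}}\,e^{Y_a}\big),$$
with $a$ increasing from left to right. Each factor commutes with $\mathsf S_n$. ∎

**Lemma 3.6.** *If $|A|=k\ge1$ and $\max A<j\le N$, then*
$$B_j\,\{\Lambda_A\}Z_k\,B_j^{-1}=\{\Lambda_A\}Z_k+\{\Lambda_{A\cup j}\}Z_{k+1}.$$

*Proof.* We use induction on $k$. By (3.3), the field $\{\Lambda_A\}Z_k$ commutes with $\mathsf G_{aj}$ for $a>k$.

For $k=1$ only $\mathsf G_{1j}$ acts. The pairing (3.3) is $s^{-1}-y^{-1}$, so the first commutator is $\{\Lambda_{A\cup j}\}Z_2$. The next pairing is $-s^{-1}-y^{-1}$, so the second commutator vanishes.

Let $k\ge2$. Put $i=\max A$, $A'=A\setminus i$ and $O=\{\Lambda_{A'}\}Z_{k-1}$. Let
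$$R=B_j\{\Lambda_A\}Z_kB_j^{-1}-\{\Lambda_A\}Z_k .$$
Drop the factors that commute by (3.3), and apply the induction hypothesis to $(A',i)$ and $(A',j)$. This gives
$$\Omega\,O\,\Omega^{-1}=B_jB_i\,O\,B_i^{-1}B_j^{-1}=O+\big(\{\Lambda_{A'\cup i}\}+\{\Lambda_{A'\cup j}\}\big)Z_k+R .$$
By Lemma 3.5, the left side and the first two terms on the right commute with $\mathsf S_n$. Hence so does $R$.

Write $R=\sum_{\ell\ge1}R_\ell$, where $R_\ell$ collects the $\ell$-fold commutators with the operators $\mathsf G_{aj}$. It lowers the lattice weight by elements of height $k-1+\ell$, so each $R_\ell$ commutes with $\mathsf S_n$ separately. Moreover,
$$R_\ell=u_j^\ell\prod_{b\in A}u_b\cdot R^\circ_\ell,$$
where $R_\ell^\circ$ does not depend on $u$. Passing from $u$ to $\tilde u$ multiplies the prefactor by $x^{\ell-1}$. Thus $\mathsf S_nR^\circ_\ell=x^{\ell-1}R^\circ_\ell\,\mathsf S_n$.

A suitable $u$ exists for every $n$, so this holds for all $n\in\mathbb Z$. Equivalently,
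$$\Gamma_S^+(w)\,R_\ell^\circ\,\Gamma_S^+(w)^{-1}=x^{\ell-1}\,\Gamma_S^-(w)^{-1}R_\ell^\circ\,\Gamma_S^-(w).$$
The left side is a series in $w^{-1}$ and the right side is a series in $w$, so both are constant. Comparing constant terms gives $R_\ell=0$ for $\ell\ge2$. For $\ell=1$ we find that $R_1$ commutes with $S[n]$ for all $n\neq 0$.

The field $R_1$ is the constant term in $w$ of
$$\Delta(w,z)=\sum_{a\le k}\big[\{G_{aj}\}(w),\ \{\Lambda_A\}(z)Z_k(z)\big].$$
By (3.5),
$$[S[n],\Delta]=\pm\,y^n(1-x^n)\big(w^n-s^{-kn}z^n\big)\Delta .$$
So the constant term of $w^n\Delta$ is $s^{-kn}z^nR_1$ for every $n$. This means that $\Delta=\delta(s^{-k}z/w)R_1$. Hence all terms of $\Delta$ supported away from $w=s^{-k}z$ cancel. By Lemma 2.1 and (3.4), the term supported at this point is $\delta(s^{-k}z/w)\{\Lambda_{A\cup j}\}Z_{k+1}$. ∎

**Proposition 3.7.** *For all $u$, the following identities hold on $F_u\otimes V$:*
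$$U\,t\,U^{-1}=\sum_{k=0}^NT_k\otimes Z_k,\qquad U\,t^\vee U^{-1}=\sum_{k=0}^NT_k\otimes Z_k^\vee.\tag{3.6}$$

*Proof.* We have $\{D_{1b}\}=\{\Lambda_b\}Z_1$. By Lemmas 3.4 and 3.6 and induction on $b$, conjugation by $B_b\cdots B_2$ sends $t$ to
$$Z_0+\sum_{j>b}\{D_{jj}\}+\sum_{\varnothing\ne A\subset\{1,\dots,b\}}\{\Lambda_A\}Z_{|A|}.$$
Take $b=N$ to get the first identity, and apply $\vee$ to get the second. ∎

## 4 Realization of two commuting deformed W-algebras

**Theorem 1.** *Let $M$ be a $W_{x,y}$-module. There are unique actions of $W_{x,y/x}$ and $W_{x/y,y}$ on $M\otimes V$ whose first currents are*
$$T^{(1)}_1(z)=\sum_{k=0}^NT_k(z)\otimes Z_k(z),\qquad T^{(2)}_1(z)=\sum_{k=0}^NT_k(z)\otimes Z^\vee_k(z).\tag{4.1}$$
*These two actions commute.*

**Remark 1.** For $N=2$ we have $c=-1$ and $(\chi,\chi)=-\frac{1+xy}{(1+x)(1+y)}$. Writing $T$ for the deformed Virasoro current, the first formula becomes
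$$T^{(1)}=T\otimes\Big\{\tfrac{y(1-x^2)}{1+xy}\chi\Big\}+\langle x\rangle\cdot1\otimes\Big(\{y(1+x)\chi\}+\{-(1+x)\chi\}\Big).\tag{4.2}$$

Denote the Fock modules of $W_{x,y/x}$ and $W_{x/y,y}$ by $F^{(1)}$ and $F^{(2)}$. Put $(ux^{-\mu})_a=u_ax^{-(\epsilon_a|\mu)}$, and define $uy^{-\mu}$ in the same way.

**Theorem 2.** *For generic $u$ there is an isomorphism*
$$F_u\otimes V\;\cong\;\bigoplus_{\mu\in\omega+Q}F^{(1)}_{ux^{-\mu}}\otimes F^{(2)}_{uy^{-\mu}}\tag{4.3}$$
*that respects both actions. The grading of the summand $\mu$ is shifted by $\frac12(\mu|\mu)-\frac12(\omega|\omega)$.*

*Proof of Theorems 1 and 2.* On vectors of bounded degree, each mode of (4.1) is a finite sum. Define the higher currents $T_k^{(1)}$, $T_k^{(2)}$ by the series obtained from (2.2), with the parameters of the respective algebra. This definition is forced, which proves uniqueness.

First let $M=F_u$ with $u$ generic. By Propositions 3.3 and 3.7, the degree zero operator $UU_0$ intertwines (4.1) with $\sum_a\{D_{aa}\}$ and $\sum_a\{D^\vee_{aa}\}$. Recall that $D_{aa}=(yc)^{a-1}\lambda^{(1)}$. For this vector $\rho=\epsilon_a$, $\beta=0$ and $\xi=-\epsilon_a\log x$. So by Lemma 3.1, on the subspace of lattice weight $\mu$ the first sum is the current $T_1$ of $F^{(1)}_{ux^{-\mu}}$. Likewise the second sum is the current $T_1$ of $F^{(2)}_{uy^{-\mu}}$, acting on the other set of oscillators. By (2.2) the higher currents correspond as well. This proves Theorem 2, and Theorem 1 for these $M$.

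Now let $M$ be arbitrary, and fix $d\ge0$. Let $\Pi$ be one of the following:

- a commutator of a mode of $T^{(1)}_k$ with a mode of $T^{(2)}_l$;
- a polynomial in the modes of one of the two families that kills the part of degree at most $d$ in all Fock modules of that algebra.

We must show that $\Pi$ kills $(M\otimes V)_{\le d}$. By (4.3) it kills $(F_u\otimes V)_{\le d}$ for generic $u$. Its matrix elements are Laurent polynomials in $u$, so this holds for all $u$.

Take $v\in V$ of degree $e\le d$ and a homogeneous covector $v^*$ on $V$. On $M_{\le d-e}$ the operator $\langle v^*|\Pi|v\rangle$ is a polynomial in the $T_{k,n}$. This polynomial can be chosen independently of $M$, because every infinite sum is truncated by the degree bound. It kills $(F_u)_{\le d-e}$ for all $u$. By Definition 2.2 it kills $M_{\le d-e}$. ∎

The pairs $(ux^{-\mu},uy^{-\mu})$ in (4.3) are Zariski dense among all pairs of Fock parameters. Hence the currents (4.1) satisfy no universal relations beyond those of the tensor product of the two algebras. In this sense Theorem 1 is an embedding.

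**Corollary 4.1.** *The assignment $M\mapsto M\otimes V$ is an exact functor from $W_{x,y}$-modules to spaces with commuting actions of $W_{x,y/x}$ and $W_{x/y,y}$. More generally, let a surface be obtained from $\mathbb C^2$ by $n$ successive blow-ups at torus fixed points. Then $M\otimes V^{\otimes n}$ carries $n+1$ commuting actions of deformed W-algebras, whose parameters are the tangent weights at the fixed points.*

*Proof.* Formula (4.1) is natural in $M$. The pairs $(x,y/x)$ and $(x/y,y)$ again satisfy our assumption on the parameters, so Theorem 1 can be applied to either new action. An operator that commutes with that action commutes with the currents built from it. ∎

**Resonant parameters.** The independence of $x$ and $y$ served only to separate poles. The next statement covers in particular the parameters $x^ay^b=1$ of the deformed minimal models.

**Proposition 4.2.** *Suppose that none of $x,y,xy,x/y$ is a root of unity. Then the fields $Z_k$, $Z_k^\vee$ specialize to these parameters, and Theorems 1 and 2 hold.*

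*Proof.* Use monomial bases in the oscillators $(c^a\lambda)[-n]$ and $(c^a\chi)[-n]$, $0\le a\le N-2$. The matrix elements of $t$, $J^{\pm1}$, $\nabla^{\pm1}$ and $U^{\pm1}$ are Laurent polynomials in $u$. Their coefficients are rational in $x^{1/2N},y^{1/2N}$, with denominators dividing products of $1-x^n$, $1-y^n$, $1-s^n$ and $1-p^n$.

The same is true of the $Z_k$. Indeed, consider the vacuum matrix element of $UtU^{-1}$ in the factor $F_u$. By (3.6), $Z_k$ is its coefficient of $u_1\cdots u_k$ for $0<k<N$, and $Z_0+Z_N$ is its constant coefficient. The same applies after $\vee$.

Therefore (3.2) and (3.6) are identities of rational functions, and they specialize. The rest of the argument uses only these identities, Lemma 3.1, relation (2.2) and the genericity of $u$. ∎

**Remark 2.** Let $N=2$ and $\omega=0$, and write $T(z)=\sum T_nz^{-n}$. Suppose that $w$ in the completion of $M$ is a Whittaker vector: $T_1w=\sigma w$ and $T_nw=0$ for $n\ge2$. Then $w\otimes|0\rangle$ satisfies the same equations for both new currents. Indeed, the first vertex operator in (4.2) sends $|0\rangle$ to $|0\rangle+O(z)$, and the other two send it to $O(z)$. Thus (4.3) splits $w\otimes|0\rangle$ into joint Whittaker vectors, with the shifts of $u$ that occur in the K-theoretic blow-up equations [NY2].
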